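\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tq}{\tilde q}
\newcommand{\Res}{\operatorname*{Res}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Modular transformations of generalized $\mu$-functions]{Modular transformations of generalized $\mu$-functions according to basic hypergeometric difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shibukawa and Tsuchimi deformed Zwegers' $\mu$-function by a parameter $\alpha$ and extended its elliptic properties to the deformation. They obtained modular properties for positive integers $\alpha$. We attach a $\mu$-function to every basic hypergeometric series ${}_r\phi_s$ and prove an explicit modular transformation formula, with no restriction on the order, the slope or the parameters. Its coefficients are Mordell-type integrals which continue to the cut plane $\C\setminus(-\infty,0]$. As a special case, we obtain the modular transformation of $\mu(u,v;\alpha)$ for complex $\alpha$. Under a non-degeneracy condition, we also prove such a formula for multiple integrals, and hence for Nahm sums of arbitrary rank.
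\end{abstract}
\keywords{Appell--Lerch series; $q$-Borel transformation; $q$-Laplace transformation; Mordell integral; quantum dilogarithm; quantum modular forms; Nahm sums}
\subjclass[2020]{33D15, 39A13, 11F50, 33D60, 33D70}
\maketitle

\section{Introduction}

We write $\e(u):=\exp(2\pi\ii u)$. Unless stated otherwise $\Im\tau>0$, and we put $q:=\e(\tau)$, $\tq:=\e(-1/\tau)$ and $\Lambda:=\Z+\tau\Z$. On the cut plane $\C':=\C\setminus(-\infty,0]$, let $\omega:=\sqrt\tau$ with $\Re\omega>0$. The $q$-shifted factorials and theta functions are
\begin{gather*}
(x)_\infty=(x;q)_\infty:=\prod_{j\ge0}(1-xq^j),\qquad (x)_\nu:=\frac{(x)_\infty}{(q^\nu x)_\infty},\qquad
\theta_q(x):=\sum_{\nu\in\Z}x^\nu q^{\frac{\nu(\nu-1)}2},\\
\theta(s):=(\e(s))_\infty(q\e(-s))_\infty=\frac{\theta_q(-\e(s))}{(q)_\infty},\qquad
\vartheta_{11}(s):=-\ii q^{\frac18}\e(-s/2)(q)_\infty\theta(s).
\end{gather*}

Zwegers \cite{Zw} based his theory of mock theta functions on a function $\mu(u,v;\tau)$ with two kinds of properties. The elliptic ones are its shift, symmetry and translation formulas. The modular one is
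\begin{equation}\label{zw}
\mu\Big(\frac u\tau,\frac v\tau;-\frac1\tau\Big)=\sqrt{-\ii\tau}\,\e\Big(-\frac{(u-v)^2}{2\tau}\Big)\Big\{\frac{1}{2\ii}h(u-v;\tau)-\mu(u,v;\tau)\Big\},
\end{equation}
where $h(\zeta;\tau)=\int_\R e^{\pi\ii\tau x^2-2\pi\zeta x}(\cosh\pi x)^{-1}dx$ is the Mordell integral. The coefficients in \eqref{zw} depend on $u,v$ only through $u-v$, and they continue to $\tau\in\C'$, although $\mu$ does not.

Shibukawa and Tsuchimi \cite{ST1} introduced the deformation
\[
\mu(u,v;\alpha):=\frac{\e(\alpha(u-v)/2)}{\vartheta_{11}(v)}\sum_{\nu\in\Z}(-1)^\nu\e\big((\nu+\tfrac12)v\big)q^{\frac{\nu(\nu+1)}2}\frac{(\e(u)q^{\nu+1})_\infty}{(\e(u)q^{\nu-\alpha+1})_\infty},
\]
which is Zwegers' function at $\alpha=1$. They showed that it arises from a divergent series ${}_2\phi_0$ by the $q$-Borel and $q$-Laplace transformations \cite{RSZ}
\[
\mathcal B^+\Big(\sum_\nu u_\nu X^\nu\Big)(\xi):=\sum_\nu u_\nu q^{\frac{\nu(\nu-1)}2}\xi^\nu,\qquad
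\mathcal L^+(f)(X,\lambda):=\sum_{\nu\in\Z}\frac{f(\lambda q^\nu)}{\theta_q(\lambda q^\nu/X)},
\]
and they extended the elliptic properties to all $\alpha$ \cite[Theorems 1.2 and 1.3]{ST1}. Their modular result \cite[Proposition 4.1]{ST1} concerns positive integers $\alpha$. They later treated a multivariable version \cite{ST2}, with modular formulas for $\alpha=1$, and a degenerate version \cite{ST3}.

From the side of $q$-difference equations, Garoufalidis and Wheeler \cite{GW} call an equation modular when the matrix relating its solutions at $\tau$ and $-1/\tau$ continues to $\C'$. They proved this for the Fuchsian equation of ${}_r\phi_{r-1}$, the Appell--Lerch equation and equations attached to the knot $4_1$, and they expect it for all proper $q$-hypergeometric modules. Their proofs factorize state integrals into $q$-series, as in \cite{GK}. Garoufalidis, Radchenko and Wheeler \cite{GRW} constructed explicit cocycles for the series $\sum_\nu(-1)^{A\nu}q^{A\nu(\nu+1)/2}/(q)_\nu^B$. They note that the transformation of these series was proved in \cite{W} for even $A$ and $B=1$, and that the method extends to $A,B\ge1$.

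Here we treat all basic hypergeometric series at once. For $a_i,b_j\in\C$, put $\alpha_i:=\e(a_i)$, $\beta_j:=\e(b_j)$ and $\gamma_i:=q/\alpha_i$.

\begin{dfn}\label{def}
Let $m\ge1$, $n\ge0$, $K\in\Z$ and $a_1=0$, and let
\[
f_K(X):=\sum_{\nu\ge0}\frac{(\beta_1)_\nu\cdots(\beta_n)_\nu}{(\gamma_1)_\nu\cdots(\gamma_m)_\nu}\Big((-1)^\nu q^{\frac{\nu(\nu+1)}2}\Big)^{-K}X^\nu .
\]
For $K\le0$ we put $M_K(c_0):=f_K(\e(c_0))$, continued meromorphically if $K=0$. For $K\ge1$ we put
\[
M_K(c_0,\dots,c_K):=\sum_{\nu\in\Z}\frac{M_{K-1}(c_0+\nu\tau,c_1,\dots,c_{K-1})}{\theta_q(-q^{\nu+1}\e(-c_K))}.
\]
When necessary we write $M_K(c;a,b;\tau)$.
\end{dfn}

Up to a rescaling of $X$, the series $f_K$ is an arbitrary ${}_r\phi_s$ with $K=r-s-1$, parameters equal to zero being omitted. Since $\mathcal B^+(f_K)(\xi)=f_{K-1}(-\xi/q)$, the function $M_K$ for $K\geq1$ is the $K$-fold $q$-Borel--Laplace sum of $f_K$ at $X=\e(c_0+\dots+c_K)$. For $m=n=K=1$ and $\beta_1=q^\alpha$, the $q$-binomial theorem gives
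\begin{equation}\label{muM}
\mu(u,v;\alpha)=-\ii q^{-\frac18}\e(\alpha(u-v)/2)\,M_1(u-(\alpha-1)\tau,-v).
\end{equation}
Up to elementary factors, the functions of \cite{ST2} and \cite{ST3} are the cases $m=n=1$ and $(m,n,K)=(1,0,1)$.

For integers $m,n\ge0$ and $d$, not all zero, and for $t:=\e(z)$, we consider the general $q$-hypergeometric equation
\begin{equation}\label{eq}
[A(T)-B(T)]f=0,\qquad A(x):=(-x)^d\prod_{i=1}^m\Big(1-\frac{\alpha_i}x\Big),\quad B(x):=t\prod_{j=1}^n(1-\beta_jx),
\end{equation}
where $Tf(z):=f(z+\tau)$. Its order $N$ is the cardinality of
\[
\mathcal P:=\{p\in\Z:\min(d-m,0)<p\le\max(d,n)\}.
\]
For $M_K$ we always take $d=m+K$ and $z=\sum c_l+\sum a_i$, and $T$ shifts $c_0$. The elliptic properties are as follows.

\begin{thm}\label{thm:ell}
The function $M_K$ satisfies \eqref{eq}. For $K\ge1$ it is symmetric in $c_0,\dots,c_K$, and
\begin{multline}\label{transl}
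M_K(c_0+\varepsilon,c_1-\varepsilon,c_2,\dots,c_K)-M_K(c_0,\dots,c_K)\\
=\frac{\theta(\varepsilon)\theta(c_1-c_0-\varepsilon)}{\theta(-c_0)\theta(c_1)\theta(c_0+\varepsilon)\theta(c_1-\varepsilon)}\,\frac{\prod_j(\beta_j)_\infty}{\prod_{i\ge2}(\gamma_i)_\infty}\sum_{\nu\ge0}g_\nu k_\nu .
\end{multline}
Here, with $x=\e(s)$, the numbers $g_\nu$ and $k_\nu$ are defined by
\[
\frac{\prod_i(\gamma_ix)_\infty}{\prod_j(\beta_jx)_\infty}=\sum_{\nu\ge0}g_\nu x^\nu,\qquad
(q)_\infty\theta(c_0+c_1-s)\prod_{l\ge2}\frac{\theta(c_l-s)}{\theta(c_l)}=\sum_{\nu\in\Z}k_\nu x^{-\nu}.
\]
\end{thm}

This extends the difference equation, symmetry and translation of \cite[Theorem 1.3]{ST1} and \cite[Theorem 1]{ST2}. It is the easier part of the paper, and it is close to the connection formulas and Stokes matrices in \cite{Ad,LMX}.

To state the modular properties, we use Faddeev's quantum dilogarithm \cite{F} in the form
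\[
\Delta(s):=\frac{(\e(s);q)_\infty}{(\e(s/\tau);\tq)_\infty},
\]
which continues meromorphically to $\C\times\C'$. With $x=\e(s)$, put
\begin{gather}
\varphi(s):=\e\Big(\frac{ds^2}{2\tau}-\frac s\tau\Big(z+d\frac{1-\tau}2\Big)\Big)\prod_{i=1}^m\Delta(a_i-s)\prod_{j=1}^n\Delta(b_j+s),\qquad \psi(s):=\frac{\varphi(s)}{B(x)},\notag\\
\sum_{p\in\mathcal P}h_p(z,a,b;\tau)\,y^p:=\int_L\psi(s)\,y\Big\{\frac{A(qx)-A(y)}{qx-y}-\frac{B(x)-B(y)}{x-y}\Big\}ds.\label{hp}
\end{gather}
The contour $L$ runs from $-\ii\omega e^{\ii\epsilon'}\infty$ to $\ii\omega e^{\ii\epsilon}\infty$, where $\epsilon$ and $\epsilon'$ are small and have the signs of $m-d$ and $n-d$. It leaves the poles of $\Delta(a_i-s)$ on its left and those of $\Delta(b_j+s+\tau)$ on its right. If $m=d$ or $n=d$, the corresponding half of the integral is defined by continuation in $z$.

\begin{thm}\label{thm:main}
The functions $h_p$ are meromorphic on $\C^{1+m+n}\times\C'$. For all $m,n,K$, the function $M_K$ is invariant under $\tau\mapsto\tau+1$, and as meromorphic functions of $a,b,c$ we have
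\[
M_K\Big(\frac c\tau;\frac a\tau,\frac b\tau;-\frac1\tau\Big)=\frac1{\prod_i\Delta(a_i)\prod_j\Delta(b_j)}\sum_{p\in\mathcal P}h_p(z,a,b;\tau)\,T^pM_K(c;a,b;\tau).
\]
\end{thm}

As in \eqref{zw}, the coefficients do not depend on the directions of summation. For the function of \cite{ST1}, the appropriate elliptic variable is $w=(\alpha-1)\tau$. We put $\zeta:=u-v$, $D(s):=\Delta(s+\tau-1)$ and
\begin{gather*}
\mu_w(u,v;\tau):=\e\Big(-\frac{w\zeta}{2\tau}\Big)\mu\Big(u,v;1+\frac w\tau\Big),\\
H(\zeta,w):=\int_L\e\Big(\frac{s^2}{2\tau}-\frac s\tau\Big(\zeta-w+\frac{1-\tau}2\Big)\Big)\frac{D(s+w)}{D(s)}\,ds .
\end{gather*}
Here $\epsilon,\epsilon'<0$, and $L$ has the zeros of $D(s)$ on its left and the poles of $D(s+w)$ on its right.

\begin{cor}\label{cor:mu}
As meromorphic functions of $u,v,w\in\C$, we have
\begin{multline*}
\mu_{w/\tau}\Big(\frac u\tau,\frac v\tau;-\frac1\tau\Big)=\e\Big(\frac{\tau+\tau^{-1}}8+\frac{(1-\tau)\zeta}{2\tau}\Big)\frac{D(0)}{D(w)}\\
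\times\big\{H(\zeta,w)\,\mu_w(u,v;\tau)+\e(w+\tau-\zeta)H(\zeta,w+\tau)\,\mu_{w-\tau}(u,v;\tau)\big\}.
\end{multline*}
The case $w=0$ is \eqref{zw}.
\end{cor}

The same coefficients govern the whole solution space of every equation \eqref{eq}.

\begin{thm}\label{thm:cocycle}
Suppose that $\alpha_i\beta_j\notin q^{\Z_{\le0}}$ for all $i,j$. Then \eqref{eq} has a meromorphic fundamental matrix $U(z,a,b,c;\tau)$, depending on auxiliary elliptic variables $c$ and invariant under $\tau\mapsto\tau+1$, such that
\[
U\Big(\frac z\tau,\frac a\tau,\frac b\tau,\frac c\tau;-\frac1\tau\Big)=\Big(\frac1\tau h_p(z-p',a,b;\tau)\Big)_{p',p\in\mathcal P}\,U(z,a,b,c;\tau)
\]
as meromorphic functions. In particular, the transition matrix is independent of $c$ and continues meromorphically to $\tau\in\C'$.
\end{thm}

This is the continuation property of \cite{GW}, taken from the upper half-plane, for all $q$-hypergeometric equations in one variable.

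Our method also works for several integration variables. Let $Q$ be a positive definite integral symmetric $g\times g$ matrix, let $Q(s):=s\cdot Qs$, and let $\ell_1,\dots,\ell_r$ be non-zero integral linear forms on $\C^g$. For $z\in\C^g$, let $\mathcal T(z;\tau)$ be the space of entire functions with
\[
\Theta(s+v)=\Theta(s),\qquad\Theta(s+\tau v)=\e\big(z\cdot v-v\cdot Qs-\tau Q(v)/2\big)\Theta(s)\qquad(v\in\Z^g).
\]
The rule $\Theta^S(s/\tau):=\e\big((Q(s)/2-z\cdot s)/\tau\big)\Theta(s)$ maps $\mathcal T(z;\tau)$ onto $\mathcal T(z/\tau;-1/\tau)$. For $p\in\Z^g$ and $\Im a_i>0$, put
\[
F_\Theta(p;a;\tau):=\int_{[0,1]^g}\frac{\Theta(s)\,\e(p\cdot s)}{\prod_{i=1}^r(\e(\ell_i(s)+a_i))_\infty}\,ds .
\]
We impose the following non-degeneracy condition.
\begin{itemize}
\item[(ND)] For each non-zero $\eta\in\R^g$, the quadratic form $Q(s)-\sum_{\ell_i(\eta)<0}\ell_i(s)^2$ is non-degenerate on the common kernel of those $\ell_i$ which vanish at $\eta$.
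\end{itemize}
For given $\ell_i$, it excludes only the matrices $Q$ on finitely many hypersurfaces.

\begin{thm}\label{thm:multi}
Assume {\rm(ND)}. There are a finite set $\mathcal P'\subset\Z^g$ and meromorphic functions $H_p(z,a;\tau)$ on $\C^{g+r}\times\C'$ such that, for every $\Theta\in\mathcal T(z;\tau)$,
\[
F_{\Theta^S}\Big(0;\frac a\tau;-\frac1\tau\Big)=\sum_{p\in\mathcal P'}H_p(z,a;\tau)\,F_\Theta(p;a;\tau)\qquad\big(\Im a_i>0,\ \Im(a_i/\tau)>0\big).
\]
If the $\ell_i$ are linearly independent, then the $H_p$ are holomorphic.
\end{thm}

\begin{cor}\label{cor:nahm}
Suppose that all principal minors of $Q^{-1}-E$ are non-zero for every diagonal matrix $E$ with entries in $\{0,1\}$. This holds, for example, if $Q-1$ is positive definite. Then the Nahm sum
\[
f_Q(a;\tau):=\sum_{\nu\in\Z_{\ge0}^g}\frac{q^{Q(\nu)/2}\,\e(a\cdot\nu)}{(q)_{\nu_1}\cdots(q)_{\nu_g}}
\]
satisfies
\[
f_Q\Big(\frac a\tau;-\frac1\tau\Big)=\sum_p\widehat H_p(a;\tau)f_Q(a+p\tau;\tau),
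\]
where $p$ runs over a finite subset of $\Z^g$ and the $\widehat H_p$ are holomorphic on $\C^g\times\C'$.
\end{cor}

We know of no earlier general result of this kind for rank $g\ge2$.

We do not factorize state integrals. Instead we apply Cauchy's theorem on a period parallelogram to a Cauchy transform of $\varphi$. The model is Riemann's bilinear relation and its twisted version \cite{CM}. The use of theta functions in place of cycles goes back to work such as \cite{TV}. Barnes integrals for the sums of ${}_2\phi_0$ appear in \cite{MO}, and a matrix of binomial coefficients in \cite{GRW} plays the role of the kernel in \eqref{hp}.

Section~\ref{s2} constructs the solutions of \eqref{eq} and the integrals $h_p$. The results in one variable are proved in Section~\ref{s3}, and those in several variables in Section~\ref{s4}. Section~\ref{s5} describes what remains open.

\section{Fundamental solutions and Mordell-type integrals}\label{s2}

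Let $f$ be a meromorphic function of period $1$ whose poles are divided into two classes, called \emph{upper} and \emph{lower}. We put
\[
\langle f\rangle:=\int_{u_0}^{u_0+1}f(s)\,ds+2\pi\ii\sum\nolimits'\Res f-2\pi\ii\sum\nolimits''\Res f .
\]
The first sum is over the upper poles below the line $u_0+\R$ and the second is over the lower poles above it, both taken modulo $\Z$. If the sums converge, then $\langle f\rangle$ is independent of $u_0$. Hence $\langle f(\cdot+\tau)\rangle=\langle f\rangle$ when the labels move with the poles.

Put $k_0:=m-d$ and $k_\infty:=n-d$, so that $N=d+\max(k_0,0)+\max(k_\infty,0)$. Take finite lists $\mathcal Z\ne\emptyset$, $\mathcal S_0$, $\mathcal S_\infty$ of generic complex numbers with $|\mathcal Z|-|\mathcal S_0|-|\mathcal S_\infty|=d$. We require that $\mathcal S_0$ is empty unless $k_0>0$, and that $\mathcal S_\infty$ is empty unless $k_\infty>0$. Define
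\begin{gather*}
\Theta(s):=\prod_{c\in\mathcal Z}\frac{\theta(c-s)}{\theta(c)}\prod_{c\in\mathcal S_0\cup\mathcal S_\infty}\frac{\theta(c)}{\theta(c-s)},\qquad z:=\sum_{c\in\mathcal Z}c-\sum_{c\in\mathcal S_0\cup\mathcal S_\infty}c,\\
W(s):=\frac1{\prod_i(\e(a_i-s))_\infty\prod_j(\e(b_j+s))_\infty},\qquad G:=\Theta W,\qquad F_p:=\langle x^pG\rangle .
\end{gather*}
The upper poles are $a_i+\Z+\tau\Z_{\ge0}$ and $\mathcal S_\infty+\Lambda$. The lower poles are $-b_j+\Z-\tau\Z_{\ge0}$ and $\mathcal S_0+\Lambda$. From $\theta(s+\tau)=-\e(-s)\theta(s)$ we get
\begin{equation}\label{Gshift}
G(s+\tau)A(qx)=G(s)B(x).
\end{equation}
The ratio $B(x)/A(qx)$ has order $x^{k_0}$ at $x=0$ and order $x^{k_\infty}$ at $x=\infty$. So the infinite sums in $F_p$ have Gaussian decay, and $F_p$ is meromorphic in all the parameters.

Adding $\tau$ to one element of $\mathcal Z$ multiplies $\Theta$ by $x$. Thus $F_p=T^pF_0$. By \eqref{Gshift},
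\begin{equation}\label{rec}
\langle x^pA(x)G\rangle=q^p\langle x^pB(x)G\rangle\qquad(p\in\Z),
\end{equation}
and therefore $F_0$ solves \eqref{eq}.

\begin{lem}\label{lem:int}
In the setting of Definition~\ref{def}, let $\mathcal S_\infty=\emptyset$. If $K\ge0$, let $\mathcal Z=(c_0,\dots,c_K,a_2,\dots,a_m)$ and $\mathcal S_0=\emptyset$. If $K<0$, let $|\mathcal S_0|=-K$ and $\mathcal Z=(c_0+\sum_{c\in\mathcal S_0}c,a_2,\dots,a_m)$. Then the series defining $M_K$ converge, and
\[
M_K=\mathcal N F_0,\qquad \mathcal N:=(q)_\infty\prod_{i\ge2}(\alpha_i)_\infty\prod_j(\beta_j)_\infty .
\]
\end{lem}

\begin{proof}
The zeros of $\Theta$ cancel all upper poles except $s=\nu\tau$, $\nu\ge0$. Let $K<0$, or let $K=0$ and $|\e(c_0)|<1$. By \eqref{Gshift}, the integral in $\langle G\rangle$ tends to zero as $u_0$ moves to $u_0+\tau\infty$. Hence $F_0=2\pi\ii\sum_\nu\Res_{s=\nu\tau}G$. Using
\[
\frac{\theta(c-\nu\tau)}{\theta(c)}=(-1)^\nu q^{-\frac{\nu(\nu+1)}2}\e(\nu c),
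\]
we find that the $\nu$-th term is $\mathcal N^{-1}$ times the $\nu$-th term of $f_K(\e(c_0))$. This proves the lemma for $K\le0$.

Let $K\ge1$. By induction, $M_{K-1}(c_0+\nu\tau,c_1,\dots)=\mathcal N\langle x^\nu G\rangle$, where $G$ belongs to $K-1$. This bracket is an integral over a compact contour. We may therefore sum under it the locally uniformly convergent series
\[
\sum_{\nu\in\Z}\frac{x^\nu}{\theta_q(-q^{\nu+1}\e(-c_K))}=\frac{\theta_q(-qx\e(-c_K))}{\theta_q(-q\e(-c_K))}=\frac{\theta(c_K-s)}{\theta(c_K)}.
\]
This appends $c_K$ to $\mathcal Z$, as required.
\end{proof}

\begin{lem}\label{lem:basis}
Suppose that $\alpha_i\beta_j\notin q^{\Z_{\le0}}$ for all $i,j$. Fix generic $z$, $\mathcal S_0$, $\mathcal S_\infty$ with $|\mathcal S_0|=\max(k_0,0)$ and $|\mathcal S_\infty|=\max(k_\infty,0)$. For $N$ generic choices of $\mathcal Z$ giving this value of $z$, the vectors $(F_p)_{p\in\mathcal P}$ are linearly independent.
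\end{lem}

\begin{proof}
We have $|\mathcal Z|=N$, so the functions $\Theta$ span a space of dimension $N$. Suppose that $F_p=0$ for all $p\in\mathcal P$, for some $\Theta$ in this space. The recurrence \eqref{rec} has order $N$ and non-zero extreme coefficients. Hence $F_p=0$ for all $p\in\Z$. We show that $G=0$.

Put $y=\e(u)$. Let $G^+(u)$ and $G^-(u)$ be the values of $\langle G(s)/(1-x/y)\rangle$ when the pole $s=u$ is counted as lower and as upper, respectively. Then $G=G^+-G^-$. The function $G^+$ is singular only at upper poles of $G$, and $G^-$ only at lower poles. By \eqref{Gshift},
\[
\Big\langle\frac{A(x)G}{1-x/qy}\Big\rangle=\Big\langle\frac{B(x)G}{1-x/y}\Big\rangle .
\]
Replacing $A(x)$ by $A(qy)$ and $B(x)$ by $B(y)$ changes the two sides by linear combinations of the $F_p$, which vanish. So $G^\pm$ satisfy \eqref{Gshift}.

If $k_\infty\le0$, then $G^+=\sum_{p\ge0}F_py^{-p}=0$ for large $|y|$. If $k_\infty>0$, then $G^+/W$ has the same quasi-periodicity as $\Theta$. It vanishes at the $n$ points $-b_j$, counted with multiplicity, and it has at most simple poles at the $k_\infty$ points of $\mathcal S_\infty$. Since $d=n-k_\infty$, it can be non-zero only if $z\equiv-\sum b_j-\sum_{c\in\mathcal S_\infty}c$ modulo $\Lambda$. This is excluded, so $G^+=0$ in both cases. The same argument at $y=0$ gives $G^-=0$.
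\end{proof}

We use the following standard facts on $\Delta$ (see \cite{F} and \cite[Appendix A]{AK}). It is meromorphic on $\C\times\C'$. Its poles are $\Z_{\ge0}+\tau\Z_{\ge1}$ and its zeros are $-\Z_{\ge1}-\tau\Z_{\ge0}$. It satisfies
\begin{gather}
\Delta(s+\tau)=\frac{\Delta(s)}{1-\e(s)},\qquad \Delta(s)\Delta(\tau-1-s)=\e(-\chi(s)),\label{Delta}\\
\chi(s):=\frac1{2\tau}\Big(s+\frac{1-\tau}2\Big)^2-\frac{\tau+\tau^{-1}}{24}.\notag
\end{gather}
Further, $\Delta(s)\to1$ as $s\to\infty$ in closed subsectors of the sector which contains $\ii\omega$ and lies between the cone of poles and the cone of zeros. The convergence is locally uniform in $\tau$. By \eqref{Delta}, $\Delta(s)\sim\e(-\chi(s))$ in the opposite sector.

Let $\tilde G(s)$ be the function $G$ with $s,a,b,c$ divided by $\tau$ and with $\tau$ replaced by $-1/\tau$. It has period $\tau$. The second formula in \eqref{Delta} says that $\theta(s/\tau;-1/\tau)=\e(\chi(s))\theta(s;\tau)$. It follows that
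\begin{equation}\label{ratio}
\tilde G=\varphi G,\qquad \varphi(s)=\psi(s)B(x),\qquad\varphi(s+\tau)=\psi(s)A(qx).
\end{equation}

\begin{lem}\label{lem:Z}
For every $p\in\Z$, the integral $Z(x^p):=\int_Lx^p\psi\,ds$ is meromorphic on $\C^{1+m+n}\times\C'$.
\end{lem}

\begin{proof}
On the upper and lower ends of $L$, the integrand is $\e(-k_0s^2/2\tau+O(s))$ and $\e(-k_\infty s^2/2\tau+O(s))$, respectively. By the choice of $\epsilon$ and $\epsilon'$, it has Gaussian decay at an end where the corresponding $k$ is non-zero. If $k_0=0$, it decays exponentially at the upper end when
\begin{equation}\label{c0}
\Re\big((z-\textstyle\sum a_i)/\omega\big)<p\Re\omega-C(\tau).
\end{equation}
If $k_\infty=0$, it decays exponentially at the lower end when
\begin{equation}\label{cinf}
\Re\big((z+\textstyle\sum b_j)/\omega\big)>p\Re\omega+C(\tau).
\end{equation}
Here $C(\tau)$ is locally bounded. Locally in $(a,b,\tau)$, the contour can be replaced by a fixed one at the cost of finitely many residues. This gives meromorphy in $a,b,\tau$, and it remains to continue the two ends in $z$.

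Let $k_0=0$ and take $s_0$ far out on the upper end. By \eqref{ratio},
\[
\int_{s_0}^{\ii\omega\infty}x^p\big(q^pA(qx)-B(x)\big)\psi\,ds=-\int_{s_0}^{s_0+\tau}x^p\varphi\,ds,
\]
and the right-hand side is entire in $z$. The polynomial $q^pA(qx)-B(x)$ has constant term $q^p\prod\alpha_i-t\not\equiv0$. So the integral of $x^p\psi$ is expressed by those of $x^{p'}\psi$ with $p'>p$, which converge in a larger half-plane by \eqref{c0}. Iteration gives the continuation. For $k_\infty=0$ we use the leading coefficient and \eqref{cinf} in the same way.
\end{proof}

\section{Proofs of the main results}\label{s3}

\begin{proof}[Proof of Theorem~\ref{thm:ell}]
The equation and the symmetry follow from Lemma~\ref{lem:int}. The difference
\[
\frac{\theta(c_0+\varepsilon-s)\theta(c_1-\varepsilon-s)}{\theta(c_0+\varepsilon)\theta(c_1-\varepsilon)}-\frac{\theta(c_0-s)\theta(c_1-s)}{\theta(c_0)\theta(c_1)}
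\]
is a theta function of degree two vanishing at $s=0$. Hence it is a constant multiple of $\theta(-s)\theta(c_0+c_1-s)$. Setting $s=c_0$ shows that the constant is the theta quotient in \eqref{transl}.

We insert this in Lemma~\ref{lem:int} and use $\theta(a_i-s)/(\e(a_i-s))_\infty=(\gamma_ix)_\infty$ for $i=1,\dots,m$. The new integrand has no upper poles. Its bracket is therefore its constant term for small $|x|$, and this gives \eqref{transl}.
\end{proof}

The modular formulas in one variable all come from the next proposition. We write $\tilde F_p$ for $F_p$ with $a,b,c$ divided by $\tau$ and with $\tau$ replaced by $-1/\tau$.

\begin{prop}\label{prop}
For every $\Theta$ as in Section~\ref{s2} and every $p'\in\Z$, we have
\[
\tau\tilde F_{p'}=\sum_{p\in\mathcal P}h_p(z-p',a,b;\tau)F_p .
\]
\end{prop}

\begin{proof}
Subtracting $p'$ from one element of $\mathcal Z$ fixes $F_p$ and turns $\tilde F_0$ into $\tilde F_{p'}$. So we may take $p'=0$.

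Fix $\tau$. By meromorphy it suffices to treat generic parameters in an open set. We take all $a_i,b_j$ near $R\tau-3$, with $R$ large. Then there is an open set of $z$ on which all the integrals below converge. Indeed, if \eqref{c0} and \eqref{cinf} are both needed, then $m=n=d>0$ and $\Re((\sum a_i+\sum b_j)/\omega)$ is large.

Let $\Pi$ be the parallelogram with vertices $u_0$, $u_0+1$, $u_0+1+\tau$, $u_0+\tau$, where $u_0$ is generic and near $0$. For $y=\e(u)$, put
\[
I(u):=\int_{L_u}\frac{\varphi(s)}{1-x/y}\,ds,\qquad J(u):=G(u)I(u).
\]
Here $L_u$ is a contour as in \eqref{hp} which also has $u+\Z_{<0}$ on its left and $u+\Z_{\ge0}$ on its right. The function $I$ is meromorphic, and $I$ and $W$ are holomorphic on $\Pi$.

The contours $L_{u+1}$ and $L_u$ differ by a loop around $s=u$. Hence $I(u+1)-I(u)=-\varphi(u)$, that is,
\begin{equation}\label{J1}
J(u+1)-J(u)=-\tilde G(u).
\end{equation}
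Next, the substitution $s\mapsto s+\tau$ and \eqref{ratio} give
\[
Y(u):=J(u)-J(u+\tau)=\int_{L_u}\psi(s)\,\frac{G(u)B(x)-G(u+\tau)A(qx)}{1-x/y}\,ds .
\]
We subtract $G(u)B(y)-G(u+\tau)A(qy)=0$ from the numerator and obtain
\[
Y(u)=G(u+\tau)\,Z\Big(qy\frac{A(qx)-A(qy)}{qx-qy}\Big)-G(u)\,Z\Big(y\frac{B(x)-B(y)}{x-y}\Big).
\]
The arguments of $Z$ are Laurent polynomials in $x$ and $y$. Shifting $u$ by $-\tau$ in the first term and using \eqref{hp}, we get
\begin{equation}\label{Y}
\langle Y\rangle=\sum_{p\in\mathcal P}h_pF_p .
\end{equation}

By \eqref{J1}, integration of $J$ around $\Pi$ gives
\begin{equation}\label{par}
\int_{u_0}^{u_0+1}Y\,du-\int_{u_0}^{u_0+\tau}\tilde G\,du=2\pi\ii\sum_{\rho\in\Pi}\Res_\rho J .
\end{equation}
If $\Theta$ is holomorphic, the right-hand side vanishes. Then \eqref{par} reads $\langle Y\rangle=\tau\tilde F_0$, and the proof is complete.

In general, let $\rho\in\Pi$ be a pole in $\mathcal S_0+\Lambda$, so that $k_0>0$. Fix an integer $\lambda>|\tau|$ and put $\rho_l:=\rho+l(\tau-\lambda)$. Since $\Im((\tau-\lambda)^2/\tau)<0$, we may place the upper end of the contour on the line $\rho-\frac12+\R(\tau-\lambda)$. This one contour serves as $L_{\rho_l}$ for all large $l$, and it stays at a fixed distance from $\rho_l+\Z$. So $I(\rho_l)$ is bounded. On the other hand, $\Res_{\rho_l}G=\Res_{\rho+l\tau}G\to0$. Hence $\Res_{\rho_l}J\to0$. Telescoping from $\rho$ to $\rho+l\tau$ by the definition of $Y$, and then to $\rho_l$ by \eqref{J1}, we obtain
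\[
\Res_\rho J=\sum_{l\ge0}\Res_{\rho+l\tau}Y-\sum_{l\ge1}\Res_{\rho-l}\tilde G .
\]
For $\rho\in\mathcal S_\infty+\Lambda$, the same argument on the lower end with $l\to-\infty$ gives
\[
\Res_\rho J=-\sum_{l\ge1}\Res_{\rho-l\tau}Y+\sum_{l\ge0}\Res_{\rho+l}\tilde G .
\]
In the variable $s/\tau$, the points $\rho-l$ with $l\ge1$ lie above the line of integration, and the points $\rho+l$ with $l\ge0$ lie below it. Thus these four sums are exactly the residue terms in $\langle Y\rangle$ and in $\tau\tilde F_0$. So \eqref{par} again reads $\langle Y\rangle=\tau\tilde F_0$, and \eqref{Y} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:cocycle}]
The meromorphy of $h_p$ is Lemma~\ref{lem:Z}. The functions $M_K$ and $F_p$ depend on $\tau$ only through $q$, so they are invariant under $\tau\mapsto\tau+1$.

Since $a_1=0$ and $\Delta(0)=\tau(q;q)_\infty/(\tq;\tq)_\infty$, the modular substitution multiplies $\mathcal N$ by $\tau/(\prod_i\Delta(a_i)\prod_j\Delta(b_j))$. Theorem~\ref{thm:main} now follows from Lemma~\ref{lem:int} and Proposition~\ref{prop}.

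For Theorem~\ref{thm:cocycle}, take the $N$ vectors of Lemma~\ref{lem:basis} as the columns of $U$. In each list $\mathcal Z$, the first element is determined by $z$. The other elements, together with $\mathcal S_0$ and $\mathcal S_\infty$, are the auxiliary variables $c$. Proposition~\ref{prop} applies to each column.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mu}]
Take $m=n=K=1$, $b_1=w+\tau-1$, $c=(u-w,-v)$, and write $M=M_1$ and $\beta=\beta_1$. Then $z=\zeta-w$. Modulo $\Z$, the number $b_1/\tau$ is the value of $b_1$ belonging to $w/\tau$ and $-1/\tau$. By \eqref{muM}, $\mu_w=-\ii q^{-1/8}\e(\zeta/2)M$.

Here $A(x)=x^2-x$, so the polynomial in \eqref{hp} is $y(qx+y-1+t\beta)$. The equation \eqref{eq} is $T^2M=(1-t\beta)TM+tM$. The forward shift formula of \cite[Theorem 1.3]{ST1} is $TM=M^--\e(\zeta)M$, where $M^-$ belongs to $w-\tau$. Since $t\beta=q\e(\zeta)$, we obtain
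\[
\sum_ph_pT^pM=tZ(1)M+qZ(x)TM=tZ(1-\beta x)M+qZ(x)M^- .
\]
Applying \eqref{Delta} to $\Delta(-s)$, we see that $\varphi$ is $\Delta(0)D(0)$ times the integrand of $H(\zeta,w)$. Hence
\[
tZ(1-\beta x)=\Delta(0)D(0)H(\zeta,w),\qquad qZ(x)=\Delta(0)D(0)\,\e(w+\tau-\zeta)H(\zeta,w+\tau).
\]
The formula now follows from Theorem~\ref{thm:main}.

Let $w=0$. Then $\mu_{-\tau}=-\ii q^{-1/8}\e(\zeta/2)$, and $H(\zeta,0)$ is a Gaussian integral:
\[
H(\zeta,0)=\e(\tfrac18)\,\omega\,\e\Big(-\frac1{2\tau}\Big(\zeta+\frac{1-\tau}2\Big)^2\Big).
\]
The substitution $s=\frac12-\tau+\ii\xi$ gives
\[
H(\zeta,\tau)=\frac12\,\e\Big(\zeta-\tau-\frac\zeta{2\tau}-\frac1{8\tau}\Big)h\Big(\frac\zeta\tau;-\frac1\tau\Big).
\]
Together with $h(\zeta/\tau;-1/\tau)=\sqrt{-\ii\tau}\,\e(-\zeta^2/2\tau)h(\zeta;\tau)$ \cite{Zw}, this yields \eqref{zw}.
\end{proof}

\section{Modular transformations related to multiple integrals}\label{s4}

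In this section $x_j=\e(s_j)$, $y_j=\e(u_j)$ and $x^{\ell_i}=\e(\ell_i(s))$. We write $\one=(1,\dots,1)$, and $e_j$ is the $j$-th unit vector. Put
\[
\varphi_a(s):=\e\Big(\frac{Q(s)/2-z\cdot s}\tau\Big)\prod_{i=1}^r\Delta(\ell_i(s)+a_i),\qquad G_a(u):=\frac{\Theta(u)}{\prod_i(\alpha_iy^{\ell_i})_\infty}.
\]
Then
\begin{equation}\label{bper}
\int_{[0,\tau]^g}\varphi_a(u)G_a(u)\,du=\tau^gF_{\Theta^S}(0;a/\tau;-1/\tau).
\end{equation}

Condition (ND) involves finitely many pairs of a form and a subspace. A non-degenerate form remains non-degenerate on a generic linear section, and $\mathrm{SL}_g(\Z)$ is Zariski dense in $\mathrm{SL}_g$. After a change of basis of $\Z^g$, we may therefore assume that the forms in (ND) remain non-degenerate when any of the conditions $s_j=0$ are added. Let $\mathcal H$ be the set consisting of the $\ell_i$ and the coordinate forms $s_j$.

\begin{lem}\label{lem:contour}
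There is a Lipschitz map $\xi\colon\R^g\to\R^g$, positively homogeneous of degree one and smooth away from $0$, with the following properties.
\begin{enumerate}
\item For every $\lambda\in\mathcal H$, we have $\lambda(\xi(\eta))=0$ whenever $\lambda(\eta)=0$.
\item Let $L:=\{\omega(\ii\eta+\epsilon\xi(\eta)):\eta\in\R^g\}$ with small $\epsilon>0$. Then $\varphi_a$ has Gaussian decay on $L$ and on its bounded translates, as long as these avoid its poles.
\item The integral $Z(z,a):=\int_L\varphi_a\,ds$ is holomorphic for $\tau\in\C'$ and $\Re(a_i/\omega)<0$. It continues meromorphically to $\C^{g+r}\times\C'$, and holomorphically if the $\ell_i$ are linearly independent.
\end{enumerate}
\end{lem}

\begin{proof}
Regard $\ell_i$ as a vector, and put $P(\eta):=Q\eta-\sum_{\ell_i(\eta)<0}\ell_i(\eta)\ell_i$. This is a continuous function of $\eta$. For $\eta\ne0$, let $E_\eta$ be the common kernel of the forms in $\mathcal H$ vanishing at $\eta$. Since $\eta\in E_\eta$, non-degeneracy gives a vector $\xi_\eta\in E_\eta$ with $\xi_\eta\cdot P(\eta)>0$. Choose a neighbourhood of $\eta$ in the unit sphere on which $\xi_\eta\cdot P>0$ and on which no other form of $\mathcal H$ vanishes. Gluing the $\xi_\eta$ by a partition of unity and extending homogeneously, we obtain (1) and
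\[
\xi(\eta)\cdot P(\eta)\ge c|\eta|^2\qquad(c>0).
\]

By (1), $|\lambda(\xi(\eta))|\le C|\lambda(\eta)|$ for $\lambda\in\mathcal H$. So $\lambda(L)$ lies in a double cone around $\ii\omega\R$, which is thin when $\epsilon$ is small. The asymptotics of $\Delta$ then give
\[
|\varphi_a(s)|\le C\exp\big(-2\pi\epsilon\,\xi(\eta)\cdot P(\eta)+C|\eta|\big)
\]
on bounded translates of $L$ which avoid the poles. This proves (2). If $\Re(a_i/\omega)<0$, then $L$ avoids the poles for small $\epsilon$. Hence $Z$ is holomorphic there, and it is independent of $\epsilon$ by Stokes' theorem.

For the continuation, we work over the field $\mathbb K=\mathbb Q(q^{1/2},\e(z_j),\alpha_i)$, whose generators are algebraically independent. For $v\in\Z^g$ consider
\[
r_v:=\frac{\varphi_{a-\tau\one}(s+\tau v)}{\varphi_a(s)}=\frac{\text{monomial}}{\prod_i(\alpha_ix^{\ell_i})_{\ell_i(v)-1}}.
\]
Fix a point of $(\overline{\mathbb K}^\times)^g$. The forms $\ell_i$ with $\alpha_ix^{\ell_i}\in q^\Z$ at this point are linearly independent, since the $\alpha_i$ are indeterminates. Choose $v$ with $\ell_i(v)\ge1$ for these $i$. Then $1/r_v$ is regular at the point. By the Nullstellensatz, $1$ is a finite $\mathbb K[x^{\pm1}]$-linear combination of the $r_v$.

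Multiply this relation by $\varphi_a$, integrate, and translate the contours by $-\tau v$. This is allowed when all $\Re(a_i/\omega)$ are sufficiently negative. It expresses $Z(z,a)$ as a finite $\mathbb K$-linear combination of the functions $Z(z-\tau p,a-\tau\one)$, $p\in\Z^g$. Since $\Re(\tau/\omega)>0$, iteration gives the meromorphic continuation.

Finally, translating $s$ by $s_0$ gives
\[
Z(z,a)=\e\big((Q(s_0)/2-z\cdot s_0)/\tau\big)\,Z\big(z-Qs_0,(a_i+\ell_i(s_0))_i\big).
\]
If the $\ell_i$ are linearly independent, a suitable $s_0$ moves any $a$ into the domain of holomorphy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
\emph{Step 1: an algebraic construction.} Let $\mathcal O:=\Z[q^{\pm1},\alpha_i^{\pm1}][x^{\pm1},y^{\pm1}]$. For $\nu\ge0$, put
\[
\Psi_\nu:=\varphi_{a+\nu\tau\one}(s)\,G_{a-\nu\tau\one}(u)=\frac{\Psi_0}{\prod_i(\alpha_ix^{\ell_i})_\nu(q^{-\nu}\alpha_iy^{\ell_i})_\nu}.
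\]
We regard $\Psi_0$ as a free generator and let $\mathcal M:=\bigcup_\nu\mathcal O\Psi_\nu$. This is an increasing union of free $\mathcal O$-modules of rank one.

Let $\sigma_j$ be the simultaneous shift of $s_j$ and $u_j$ by $\tau$. Then
\begin{equation}\label{sigma}
\sigma^v\Psi_0=\Big(\frac xy\Big)^{Qv}\prod_i\frac{(\alpha_iy^{\ell_i})_{\ell_i(v)}}{(\alpha_ix^{\ell_i})_{\ell_i(v)}}\,\Psi_0 .
\end{equation}
So $\mathcal M$ is stable under the $\sigma_j$, and this structure does not involve $\Theta$ or $z$.

The elements $\delta_j:=1-x_j/y_j$ are fixed by all $\sigma_l$, and they form a regular sequence in $\mathcal O$. For $S\subset[g]:=\{1,\dots,g\}$, put $V_S:=\mathcal M\prod_{j\in S}\delta_j^{-1}$. With the signed inclusions as differential,
\[
0\to V_\emptyset\to\bigoplus_{|S|=1}V_S\to\dots\to V_{[g]}
\]
is the Koszul complex of the $\delta_j$ on $\mathcal M$. It is therefore exact, and the cokernel of the last map is $\mathcal M/(\delta_1,\dots,\delta_g)\mathcal M$.

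Form the double complex of this complex and the Koszul complex of the commuting operators $\sigma_j-1$. Start from $f_{[g],\emptyset}:=\Psi_0/\prod_j\delta_j$. The factor in \eqref{sigma} equals $1$ at $x=y$, so each $(\sigma_j-1)f_{[g],\emptyset}$ vanishes in the cokernel. By exactness, $f_{[g],\emptyset}$ extends to a cocycle of the total complex. That is, there are elements $f_{S,U}\in V_S$, for $S,U\subset[g]$ with $|S|+|U|=g$, such that
\begin{equation}\label{cocycle}
\sum_{l\in U}\pm(\sigma_l-1)f_{S,U\setminus l}+\sum_{l\in S}\pm f_{S\setminus l,U}=0\qquad(|S|+|U|=g+1).
\end{equation}
Fix $\nu$ such that all these elements are defined over $\mathcal O\Psi_\nu$.

\emph{Step 2: Cauchy transforms.} Fix $\tau$ with $\Im\tau>0$, and fix $z$ and $\Theta$. Take all $a_i$ near $R\tau-R^2$ with $R$ large, and then take $\epsilon$ small. Let $\Pi:=[0,1]+[0,\tau]$. For each $f$ occurring in \eqref{cocycle}, the function
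\[
\iota f(u):=\int_{u-\one/2+L}f(s,u)\,ds
\]
is holomorphic near $\Pi^g$. Indeed, the poles of $\Psi_\nu$ are avoided because $\Im a_i$ and $-\Re(a_i/\omega)$ are large. The poles of $\delta_j^{-1}$ are avoided because $s_j-u_j+\frac12$ lies in a thin double cone around $\ii\omega\R$.

Clearly $\iota(\sigma_jf)(u)=\iota f(u+\tau e_j)$. Let $\partial_j$ be the difference operator $\phi(u)\mapsto\phi(u+e_j)-\phi(u)$. Since $f$ has period $1$ in $u_j$, we compute $\partial_j\iota f$ by translating the contour by $e_j$. The translation crosses only the pole $s_j=u_j$, and it does so along $\eta_j=0$, where $\xi_j=0$ by Lemma~\ref{lem:contour}(1). Thus $\partial_j\iota f$ is $\pm2\pi\ii$ times the integral of $\Res_{s_j=u_j}f$ over a contour of the same kind in the remaining variables. In particular,
\begin{equation}\label{jump}
\partial_j\iota f=0\quad(f\in V_S,\ j\notin S),\qquad \partial_1\cdots\partial_g\,\iota f_{[g],\emptyset}=\pm\varphi_a(u)G_a(u).
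\end{equation}

\emph{Step 3: exchanging the periods one at a time.} For $0\le j\le g$, put
\[
\Phi_j(f):=\int_{[0,\tau]^j\times[0,1]^{g-j}}\partial_1\cdots\partial_j\,\iota f(u)\,du,\qquad f^{(j)}:=f_{\{1,\dots,j\},\{j+1,\dots,g\}}.
\]
Apply $\Phi_{j-1}$ to \eqref{cocycle} with $S=\{1,\dots,j\}$ and $U=\{j,\dots,g\}$. There are four kinds of terms.
\begin{itemize}
\item For $l<j$, the term $f_{S\setminus l,U}$ is killed by $\partial_l$, by \eqref{jump}.
\item For $l>j$, the function $\iota f_{S,U\setminus l}$ has period $1$ in $u_l$. So $(\sigma_l-1)f_{S,U\setminus l}$ contributes zero, by Cauchy's theorem on $\Pi$ in the variable $u_l$.
\item The term $f_{S\setminus j,U}$ contributes $\pm\Phi_{j-1}(f^{(j-1)})$.
\item The term $(\sigma_j-1)f^{(j)}$ contributes $\pm\Phi_j(f^{(j)})$, by Cauchy's theorem on $\Pi$ in the variable $u_j$.
\end{itemize}
Hence $\Phi_g(f^{(g)})=\pm\Phi_0(f^{(0)})$. Write $f^{(0)}=\sum C_{p',p}(q,\alpha)x^{p'}y^p\Psi_\nu$, a finite sum. By \eqref{bper} and \eqref{jump},
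\[
\tau^gF_{\Theta^S}\Big(0;\frac a\tau;-\frac1\tau\Big)=\pm\sum_{p',p}C_{p',p}(q,\alpha)\,Z(z-\tau p',a+\nu\tau\one)\,F_\Theta(p;a-\nu\tau\one;\tau).
\]
Replacing $a$ by $a+\nu\tau\one$ does not change the left-hand side. This gives the asserted formula for $a$ in an open set, with
\[
H_p:=\pm\tau^{-g}\sum_{p'}C_{p',p}(q,q^\nu\alpha)\,Z(z-\tau p',a+2\nu\tau\one).
\]
The $C_{p',p}$ are Laurent polynomials, so Lemma~\ref{lem:contour}(3) gives the analytic properties of $H_p$. The formula extends to the stated convex domain by continuation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nahm}]
Take $r=g$, $\ell_i(s)=(Qs)_i$ and $z=0$. In the coordinates $\ell_i$, the forms in (ND) are principal submatrices of the matrices $Q^{-1}-E$. So the hypothesis gives (ND). If $Q-1$ is positive definite, such a submatrix is positive definite on the coordinates where $E=0$ and negative definite on those where $E=1$. It is then non-singular.

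The functions
\[
\Theta_0(s;\tau):=\sum_{v\in\Z^g}q^{Q(v)/2}\e(v\cdot Qs),\qquad \Theta_1(s;\tau):=\sum_{v\in\Z^g}q^{v\cdot Q^{-1}v/2}\e(v\cdot s)
\]
belong to $\mathcal T(0;\tau)$. Poisson summation gives
\[
\Theta_0(\cdot\,;-1/\tau)=\e(-g/8)\,\omega^g(\det Q)^{-1/2}\,\Theta_1^S .
\]
Euler's expansion $1/(x)_\infty=\sum_\nu x^\nu/(q)_\nu$ gives
\[
F_{\Theta_0}(0;a;\tau)=f_Q(a;\tau),\qquad F_{\Theta_1}(p;a;\tau)=q^{p\cdot Q^{-1}p/2}f_Q(a+p\tau;\tau).
\]
We apply Theorem~\ref{thm:multi} to $\Theta_1$. Both sides of the resulting formula are entire in $a$, so it holds for all $a$.
\end{proof}

\section{Remarks for further studies}\label{s5}

For one summation variable, Theorems~\ref{thm:main} and \ref{thm:cocycle} cover every order and every slope. For several variables we have not proved the full expectation of \cite{GW}, and two things are missing.

First, condition (ND) is used to construct the contour in Lemma~\ref{lem:contour}. When it fails, the integrals can have poles in $z$, as they do for $g=1$ when $k_0k_\infty=0$. One would need a continuation in $z$, like that of Lemma~\ref{lem:Z}, which keeps the Cauchy transforms holomorphic on $\Pi^g$. We expect Theorem~\ref{thm:multi} to remain true in that case, with meromorphic $H_p$.

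Second, holomorphic theta functions need not give all solutions of the corresponding $q$-difference system. For $g=1$ the missing solutions come from the poles $\mathcal S_0$ and $\mathcal S_\infty$. A several-variable analogue of this construction and of Lemma~\ref{lem:basis} would also allow indefinite forms $Q$.

Finally, we have worked with $|q|<1$ throughout. We have not compared the continued coefficients for $\Im\tau<0$ with the solutions for $|q|>1$, which are also considered in \cite{GW}.

\end{document}
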